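\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ov}{overlap}

\title{The Minimum Spanning Tree and an Arbitrary Planted Graph:\\ Overlap and Gaussian Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is hidden in a complete graph on $n$ vertices whose edge weights are independent, with law $P$ on $H$ and law $Q$ elsewhere. Moharrami, Moore and Xu found the limiting expected overlap between $H$ and the minimum spanning tree (MST) when $H$ is a uniform spanning tree or a Hamiltonian path. We determine the overlap for every graph $H$ with $o(n^2)$ edges, in terms of one scalar fixed-point equation. When $H$ has $o(n^{3/2})$ edges, we prove a central limit theorem with this explicit centering and an explicit variance. The centering fails in general beyond this range. The error bound is uniform over $H$, all laws $P$ and all atomless laws $Q$, and it requires neither a local limit nor a bound on the maximum degree. For the uniform spanning tree and the Hamiltonian path we compute the limiting variance. The proof couples Kruskal's algorithm with a threshold process on the planted graph.
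\end{abstract}

\section{Introduction}

In a planted problem, a combinatorial structure is concealed in random noise and one asks how much of it an estimator can find. For sparse structures a good deal is known about thresholds. Examples include matchings~\cite{DWXY}, Hamiltonian cycles~\cite{BDTWX}, $k$-factors~\cite{GSXY} and, on a logarithmic scale, general families of sparse graphs~\cite{HL}. Exact values of the overlap between an estimator and the planted structure are rarer, and they have mostly been found one structure at a time.

The main tool behind these exact values is local weak convergence~\cite{AS}. Moharrami, Moore and Xu used it for planted matchings~\cite{MMX21} and then, in the work closest to ours~\cite{MMX25}, for planted spanning trees. They computed the limit of the expected overlap of the minimum spanning tree when the planted tree is uniform or is a Hamiltonian path. They also noted that their method extends to structures with a well-behaved local limit, and proposed regular graphs as a further case. Chen, Dhara and Lonkar~\cite{CDL} adapted the method to a uniform tree planted in an unweighted sparse random graph. These results identify limits of expectations. They give no rate and do not describe the fluctuations.

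We study the problem with no structural assumption on the planted graph.

\begin{definition}[Planted graph model]~\\
{\bf Given:} $n\ge2$, a simple graph $H$ on $[n]$, and laws $P,Q$ on $[0,\infty)$, where $Q$ has no atoms.\\
{\bf Observation:} Independent weights on all pairs of vertices, with law $P$ on the edges of $H$ (the planted edges) and law $Q$ on the other pairs.\\
{\bf Goal:} Find a spanning tree that uses as many planted edges as possible.
\end{definition}

As in~\cite{MMX25}, the estimator is the minimum spanning tree $M_n$, and we measure it by
\[
\ov(M_n,H)=\frac{|M_n\cap H|}{n-1}.
\]
Almost surely, ties occur only among planted edges, and they do not affect the overlap.

Our main result, Theorem~\ref{thm:main}, approximates the law of the overlap by a Gaussian with explicit mean and variance. Its constants do not depend on $H$, $P$ or $Q$. In particular it covers every spanning tree, including trees with vertices of very large degree. To first order it recovers the overlap formulas of~\cite{MMX25} and settles the case of regular graphs. To second order it is, as far as we know, new even for the two models of~\cite{MMX25}.

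The proof replaces the unplanted edges by one exponential mark per vertex. This is Sellke's construction for epidemics~\cite{Sellke}. Related encodings were used for the fluctuations of giant components by Corujo, Lemaire and Limic~\cite{CLL} and by Clancy~\cite{Clancy}, and Ma and Sun~\cite{MS} explore the giant from a small seed set as we do. Here the planted clusters are arbitrary and grow during the process, and we must follow the process through its critical point. We handle that point by using the marks, in place of the weights, as the time variable.

Finally, central limit theorems for the \emph{weight} of the MST have a long history. Janson~\cite{Janson} treated the complete graph, Bhamidi, Budhiraja and Sakanaveeti~\cite{BBS} treated dense inhomogeneous graphs, and Chatterjee and Sen~\cite{CS} treated Euclidean and lattice models. Like the last of these works, we use Chatterjee's normal approximation theorem~\cite{Chatterjee}.

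\section{Asymptotic Overlap and Fluctuations of the MST}\label{sec:results}

The MST depends only on the order of the weights, so we may change their scale. The map $\Lambda(x)=-n\log Q((x,\infty))$ turns an unplanted weight into an exponential variable with mean $n$. We measure all weights on this scale and write
\[
F(s)=P(\{x:\Lambda(x)\le s\})
\]
for the distribution function of a planted weight. If $Q$ is exponential with mean $n$, then $F$ is the distribution function of $P$.

An \emph{$s$-cluster} is a component of the graph on $[n]$ formed by the planted edges of weight at most $s$. Thus it is a cluster of bond percolation on $H$ with parameter $F(s)$. Let $C_s(v)$ be the $s$-cluster of $v$, and let $C_s$ be that of a uniform vertex. Put
\[
\Psi(s,\theta)=1-\E\, e^{-\theta|C_s|}.
\]
Let $\rho(s)$ be the largest solution in $[0,1]$ of the fixed-point equation below, and define $m$ from it:
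\begin{equation}\label{eq:m}
\rho(s)=\Psi\big(s,s\rho(s)\big),\qquad m=\frac12\int_0^\infty\big(1-\rho(s)^2\big)\,ds .
\end{equation}
Informally, $\rho(s)$ is the density of the giant component formed by all edges of weight at most $s$. An unplanted edge of weight $s$ enters the MST unless both its ends lie in the giant, so $m$ should be the fraction of unplanted edges in the MST.

To describe the variance, set
\[
\vt(s)=s\rho(s),\qquad \lambda(s)=s\,\partial_\theta\Psi(s,\vt(s)),\qquad \alpha(s)=\frac{\rho(s)}{1-\lambda(s)},
\]
with $\alpha(s)=0$ if $\rho(s)=0$. We will see that $0\le\alpha\le2$. Give the vertices independent exponential \emph{marks} $\xi_v$ of mean $1$. An $s$-cluster, and each of its vertices, is \emph{free at $(s,\theta)$} if all marks in the cluster exceed $\theta$. Let $V(s,\theta)$ be the number of free vertices, and put $V_s=V(s,\vt(s))$ and $\Gamma(s,s')=\Cov(V_s,V_{s'})/n$. Define
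\begin{equation}\label{eq:sigma}
\sigma^2=m-2\int_0^\infty\alpha(s)\lambda(s)\rho(s)\,ds+\int_0^\infty\!\!\int_0^\infty\alpha(s)\alpha(s')\,\Gamma(s,s')\,ds\,ds'.
\end{equation}
Both $m$ and $\sigma^2$ involve only percolation on $H$. We write $\cW$ for the $L^1$ Wasserstein distance between laws.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. For every $n\ge2$, every graph $H$ on $[n]$ with average degree $d$, every $P$ and every atomless $Q$, we have $0\le\sigma^2\le C$ and
\begin{equation}\label{eq:main}
\cW\Big(\sqrt n\,\big(\ov(M_n,H)-(1-m)\big),\ \cN(0,\sigma^2)\Big)\le Cn^{-c}+\frac d{\sqrt n}.
\end{equation}
\end{theorem}

The last term is needed, up to a factor of $2$. Let $H$ consist of all pairs that meet a fixed set of $k<n$ vertices, so that $d\le2k$. Let $Q$ be exponential with mean $n$, and let $P$ be a point mass that tends to infinity. Then $m\to1$ by~\eqref{eq:fubini} below, while the overlap tends to $k/(n-1)$.

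Since $Q$ is arbitrary, the theorem also covers the spanning tree estimator of~\cite{CDL} for a tree planted in $G(n,a/n)$. One takes $P=\mathrm{Unif}[0,1]$ and $Q=\frac an\mathrm{Unif}[0,1]+(1-\frac an)\mathrm{Unif}[1,2]$.

When a local limit exists, it determines the limit of the overlap.

\begin{corollary}\label{cor:local}
Let $H_n$ have $o(n^2)$ edges and converge locally to a random rooted, locally finite graph. Suppose that the functions $F_n$ of the models converge almost everywhere to $F$. Then $\ov(M_n,H_n)\to1-m$ in $L^1$, where $m$ is given by~\eqref{eq:m} with $C_s$ the percolation cluster of the root in the limit graph.
\end{corollary}

By conditioning, the same holds for random graphs that converge locally in probability. For example, for a random $k$-regular graph one has $1-\Psi(s,\theta)=e^{-\theta}u^k$ for $\theta>0$, where $u\in[0,1]$ solves $u=1-F(s)+F(s)e^{-\theta}u^{k-1}$.

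For the two models of~\cite{MMX25}, the ingredients of~\eqref{eq:sigma} have closed forms. In the first model the variance includes the randomness of the tree.

\begin{theorem}\label{thm:two}
Let $P$ be fixed and continuous, let $Q$ be exponential with mean $n$, and let $H_n$ be a uniform spanning tree or a uniform Hamiltonian path. Then
\[
\sqrt n\,\big(\ov(M_n,H_n)-(1-m)\big)\xrightarrow{d}\cN(0,\sigma^2),\qquad \sigma^2>0,
\]
where $m$ and $\sigma^2$ are given by~\eqref{eq:m} and~\eqref{eq:sigma} with the following $\Psi$ and symmetric $\Gamma$. We write $p=F(s)$, $z=e^{-\theta}<1$, $\rho=\rho(s)$ and $\gamma=\lambda(s)/s$, and a prime denotes the value at $s'\ge s$.
\begin{enumerate}[label=(\arabic*)]
\item \textbf{Uniform spanning tree:} with $u\in(0,1)$ the solution of $u=ze^{-p(1-u)}$,
\[
1-\Psi(s,\theta)=\frac{(1-p)u}{1-pu},\qquad
\Gamma(s,s')=\gamma'\Big(1-(1-\rho)\frac{p'-p}{1-p}-(1-p)(1-p')\gamma\Big).
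\]
\item \textbf{Uniform Hamiltonian path:}
\[
1-\Psi(s,\theta)=z\Big(\frac{1-p}{1-pz}\Big)^2,\qquad
\Gamma(s,s')=\rho\gamma'+(1-\rho')\Big(\frac{1+p}{1-p}(1-\rho)-\gamma\Big).
\]
\end{enumerate}
In both cases $\Gamma(s,s')$ is read as $0$ if $p'=1$.
\end{theorem}

Appendix~\ref{app:two} checks that $1-m$ is the integral in~\cite[Theorem~1]{MMX25}.\footnote{For the uniform spanning tree, the factor $\exp(-(1-p_B(s)))$ printed in that theorem should be $\exp(-F(s)(1-p_B(s)))$, because planted edges heavier than $s$ are deleted. The analogous equations in~\cite{CDL} contain this factor $F$.}

Because Theorem~\ref{thm:main} is uniform in $H$, it also lets us compare all trees. Their fluctuations always have order $n^{-1/2}$, and at low noise the shape of the tree can change the error of the MST by an unbounded factor.

\begin{proposition}\label{prop:trees}
Let $Q$ be exponential with mean $n$, and let $H$ range over the spanning trees on $[n]$.
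\begin{enumerate}[label=(\arabic*)]
\item For every fixed continuous $P$, we have $\liminf_n\min_H\sigma>0$.
\item If $P$ is exponential with mean $\mu$, then as $\mu\to0$,
\[
\liminf_n\min_Hm\sim\tfrac34\mu,\qquad \limsup_n\max_Hm\sim\tfrac12\mu\log(1/\mu).
\]
The star attains the first rate and the path attains the second.
\end{enumerate}
\end{proposition}

\section{Proof of the Gaussian Approximation}\label{sec:proof}

The proof of Theorem~\ref{thm:main} has four steps. Three supporting lemmas are proved in the appendices.
\begin{enumerate}
\item \textbf{Coupling with a threshold process.} We express the component of a small seed set, at all weights simultaneously, through the marks.
\item \textbf{Counting unplanted edges.} We write their number in the MST as a martingale plus a random version of the integral in~\eqref{eq:m}.
\item \textbf{Linearization.} We replace the random integral by a linear function of the variables $V_s$.
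\item \textbf{Normal approximation.} We compute the variance of the resulting sum and show that the sum is nearly Gaussian.
\end{enumerate}

We treat two cases together. In case (D), $H$ is deterministic. In case (U), $H$ is a uniform spanning tree, $P$ and $Q$ are as in Theorem~\ref{thm:two}, the expectations defining $\Psi$ and $\Gamma$ are also taken over $H$, and constants may depend on $P$. We prove~\eqref{eq:main} in both cases. In both we may assume that the planted edges are independent random pairs. Indeed, Aldous~\cite{Aldous} showed that if $A_2,\dots,A_n$ are independent and uniform on $[n]$, then the tree with edges $\{i,\min(A_i,i-1)\}$ is uniform after a uniform relabeling. Relabeling does not change the law of the overlap.

Add an independent unplanted edge parallel to each planted edge, and let $U$ be the number of unplanted edges in the MST of this multigraph. An added edge can lie in that tree only if it lies in the MST of the unplanted complete graph, which has probability $2/n$. All other edges of the tree belong to $M_n$, if ties are broken consistently. Hence $\E\,|U-|M_n\setminus H||\le d$, and~\eqref{eq:main} follows from
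\begin{equation}\label{eq:goal}
\cW\big((U-nm)/\sqrt n,\ \cN(0,\sigma^2)\big)\le Cn^{-c}.
\end{equation}
We assume that $n$ is large and that $F$ is continuous with $F(0)=0$. The assumption on $F$ is removed in Appendix~\ref{app:fixed}.

For a small absolute constant $\beta>0$, put
\[
\ell=(\log n)^2,\qquad \eta=n^{-\beta},\qquad h=\sqrt{\eta/n},\qquad \varepsilon=\frac{\ell}{nh}=\frac{\ell}{\sqrt{\eta n}}.
\]
We write $a\lesssim b$ for $a\le C(\log n)^Cb$. The symbol $\Pi$ denotes a factor $C\eta^{-C'}$ that may change from line to line, where $C'$ is absolute and does not depend on $\beta$. It absorbs powers of $\ell$. There are finitely many such factors, and we fix $\beta$ so small that each is at most $n^{1/100}$ for large $n$. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

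\begin{lemma}[The fixed-point curve]\label{lem:curve}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For $\theta>0$ there is a unique $t(\theta)$ with $t(\theta)\Psi(t(\theta),\theta)=\theta$. The function $t$ is continuous and strictly increasing. The function $\vt$ is its inverse on $(t(0+),\infty)$ and vanishes elsewhere. The function $r(\theta)=\theta/t(\theta)$ is nondecreasing, with $1-e^{-\theta}\le r(\theta)\le1$. Also $\rho(s)\ge\frac12$ for $s\ge2$.
\item We have $\Psi-\theta\,\partial_\theta\Psi\ge\Psi^2/2$. In particular, $1-\lambda\ge\rho/2$ wherever $\rho>0$.
\item For measurable $\phi\ge0$,
\begin{gather}
\int_0^\infty\phi(\vt(s))\,\alpha(s)\,ds\le\int_0^\infty\phi(\theta)\,d\theta,\label{eq:alpha}\\
\int_0^\infty\phi(\theta)\big(1-r(\theta)\big)\,d\theta=\int_0^\infty s^{-2}\int_{\vt(s)}^s\phi(\theta)\,\theta\,d\theta\,ds.\label{eq:fubini}
\end{gather}
In particular $m=\int_0^\infty(1-r)\,d\theta\le1$. Identity~\eqref{eq:fubini} holds for any nonzero, nondecreasing, right-continuous $\rho$ with values in $[0,1]$, if $t(\theta)=\inf\{s:s\rho(s)\ge\theta\}$.
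\end{enumerate}
\end{lemma}

The empirical version of $\Psi$ is $\hat\Psi=1-V/n$. It is nondecreasing in both arguments and has mean $\Psi$. Write $D=\hat\Psi-\Psi$, and let $\delta(\theta)=D(t(\theta),\theta)$ be this deviation along the curve. Since $\E V\le ne^{-\theta}$, we have $\|\delta(\theta)\|_2\le e^{-\theta/2}$, which is negligible for $\theta\ge\ell/2$.

\begin{lemma}[Free vertices]\label{lem:free}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For $0<\theta\le2\ell$, we have $\|\delta(\theta)\|_2\lesssim\theta^{-3/4}n^{-1/2}$.
\item W.o.p., for all $s\le\ell$ and $\theta,\theta'\in[\eta/4,2\ell]$, the clusters free at $(s,\theta)$ have size at most $\Pi$, and
\[
|D(s,\theta)|\le\Pi n^{-1/2},\qquad |D(s,\theta)-D(s,\theta')|\le\Pi\Big(\sqrt{|\theta-\theta'|/n}+1/n\Big).
\]
\end{enumerate}
\end{lemma}

What matters in part (1) is that $\theta^{-3/4}$ is integrable at zero. This will control the critical window.

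\subsubsection*{Step 1: Coupling with a Threshold Process.}

Declare each vertex a \emph{seed} independently with probability $1-e^{-h}$. Let $S_s$ be the set of vertices joined to a seed by edges, planted or not, of weight at most $s$. Put $\hat\rho(s)=|S_s|/n$ and $\hat\vt(s)=s\hat\rho(s)$.

\begin{lemma}\label{lem:sellke}
The marks can be coupled to the graph, independently of the planted edges and their weights, so that for all $s$ the set $S_s$ is the smallest union $S$ of $s$-clusters that contains $\{v:\xi_v\le h+s|S|/n\}$.
\end{lemma}

\begin{proof}
Condition on the planted edges and their weights. Both set-valued processes are right-continuous, so it suffices to compare their laws at times $s_1<\dots<s_k$.

In the graph, start with $S$ equal to the seed set. For $i=1,\dots,k$, repeat the following round until $S$ stops growing, at which point $S=S_{s_i}$. First close $S$ under $s_i$-clusters. Then add each outside vertex that has an unplanted edge of weight at most $s_i$ to $S$.

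Suppose that the previous test used the set $S'$ and the level $s'$, with $s'=0$ at the start. About the unplanted edges at an outside vertex we know only that those to $S'$ are heavier than $s'$. So the outside vertices are added independently, each with probability $1-\exp(-(s_i|S|-s'|S'|)/n)$. By lack of memory, the tests $\xi_v\le h+s_i|S|/n$, started from $\{v:\xi_v\le h\}$, have the same transition probabilities. These tests produce the smallest set in the statement.
\end{proof}

By minimality, $S_s$ is the set of vertices that are not free at $(s,h+\hat\vt(s))$, and
\begin{equation}\label{eq:hatfixed}
\hat\rho(s)=\hat\Psi\big(s,h+\hat\vt(s)\big),\qquad h+\hat\vt(s)=\min\{x\ge h:\ x\ge h+s\hat\Psi(s,x)\}.
\end{equation}

Let $\cG$ be the event that the number of seeds lies in $[1,2nh]$, that $S_\ell=[n]$, that all jumps of $\hat\rho$ are at most $\varepsilon$, and that the conclusions of Lemma~\ref{lem:free}(2) hold. Then $\cG$ holds w.o.p. The first two conditions follow from Chernoff's bound and the connectivity of $G(n,1-e^{-\ell/n})$. For the third, each jump adds one seedless component. At most $2n$ sets occur as components during Kruskal's algorithm. They are independent of the seeds, and a set larger than $\ell/h$ is seedless with probability at most $e^{-\ell}$. The variables whose expectations we estimate below have polynomially bounded second moments, so the complement of $\cG$ contributes negligibly.

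Let $\hat t(\theta)=\inf\{s\ge0:\hat\vt(s)\ge\theta\}$. On $\cG$, for $\theta>0$ and $s=\hat t(\theta)$, define
\[
\hat r(\theta)=\theta/s,\qquad y(\theta)=\hat\Psi(s,\theta+h),\qquad J(\theta)=\hat\rho(s)-\hat\rho(s-)\le\varepsilon .
\]
Since $\hat\vt(s-)\le\theta\le\hat\vt(s)$, equation~\eqref{eq:hatfixed} gives
\begin{equation}\label{eq:between}
\hat r(\theta),\,y(\theta)\in[\hat\rho(s-),\hat\rho(s)].
\end{equation}
For $\theta>\ell$ both are equal to $1$.

We compare these quantities with $r$ using only monotonicity. If $s\le t(\theta)$, then $\hat\rho(s)\ge\theta/s\ge r(\theta)$. Otherwise $\hat\rho(s)\ge\hat\Psi(t(\theta),\theta)=r(\theta)+\delta(\theta)$. Next take $s'<s$, so that $\hat\vt(s')<\theta$. If $s'\ge t(\theta+h)$, then $\hat\rho(s')\le r(\theta+h)$. Otherwise $\hat\rho(s')\le r(\theta+h)+\delta(\theta+h)$. Therefore, on $\cG$,
\begin{equation}\label{eq:sandwich}
|\hat r(\theta)-r(\theta)|,\ |y(\theta)-r(\theta)|\le\cE(\theta):=|\delta(\theta)|+|\delta(\theta+h)|+r(\theta+h)-r(\theta)+\varepsilon .
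\end{equation}
Since $\int_0^\infty(r(\theta+h)-r(\theta))\,d\theta\le h$, Lemma~\ref{lem:free}(1) gives
\begin{equation}\label{eq:Ebound}
\E\int_0^{2\eta}\cE\,d\theta\lesssim\eta^{1/4}n^{-1/2},\qquad \E\int_0^{\ell}\cE\,d\theta\le\Pi n^{-1/2}.
\end{equation}

\subsubsection*{Step 2: Counting Unplanted Edges.}

Consider the filtration in $\theta$ that starts with the planted edges and their weights and reveals the marks in increasing order. The processes $N_v(\theta)=\mathbf 1_{\{\xi_v\le\theta\}}-\min(\xi_v,\theta)$ are orthogonal martingales. For a predictable process $\tau$ with values in $[0,\infty]$, let $I[\tau]$ be the number of vertices $v$ that carry the smallest mark of $C_{\tau(\xi_v)}(v)$. Set
\[
\cM[\tau]=I[\tau]-\int_0^\infty V(\tau(\theta),\theta)\,d\theta
=\sum_v\int_0^\infty\mathbf 1\{\xi_u\ge\theta\text{ for all }u\in C_{\tau(\theta)}(v)\}\,dN_v(\theta).
\]
Then $\E\cM[\tau]=0$. For fixed $\theta$ the sets of free vertices are nested in $s$, so the martingale isometry gives
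\begin{equation}\label{eq:isometry}
\E\big(\cM[\tau]-\cM[\tau']\big)^2=\int_0^\infty\E\,\big|V(\tau(\theta),\theta)-V(\tau'(\theta),\theta)\big|\,d\theta .
\end{equation}
We apply this to $\hat\tau(\theta)=\hat t(\theta-h)$. This process is predictable, because $\hat\tau(\theta)>s$ exactly when $\theta>h+\hat\vt(s)$, and $h+\hat\vt(s)$ is a stopping time by~\eqref{eq:hatfixed}.

Identify all seeds to one vertex, and let $\tilde U$ count the unplanted edges in the MST of the result. On $\cG$ we have $0\le U-\tilde U\le2nh$. We bound $\tilde U$ from below pointwise and from above in expectation.

\emph{Lower bound.} Work on $\cG$. Let $v$ be counted by $I[\hat\tau]$ and not be a seed, and put $s=\hat\tau(\xi_v)$. Then $h+\hat\vt(s')<\xi_v\le h+\hat\vt(s)$ for all $s'<s$. As $\xi_v$ is the smallest mark in $C_s(v)$, it follows that $C_s(v)\subseteq S_s\setminus S_{s-}$. Different counted vertices with the same $s$ give different clusters. The MST connects $S_s\setminus S_{s-}$ to $S_{s-}$ by edges of weight at most $s$ that lie inside $S_s$ but not inside $S_{s-}$. If $S_s\setminus S_{s-}$ contains $k$ whole $s$-clusters, at least $k$ of these edges are unplanted. These edge sets are disjoint for different $s$, so $\tilde U\ge I[\hat\tau]-2nh$.

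Put $\hat m=\frac12\int_0^\ell(1-\hat\rho^2)\,ds$. On $\cG$, identity~\eqref{eq:fubini} gives $\hat m=\int_0^\infty(1-\hat r)\,d\theta$. Also $I[\hat\tau]\ge\cM[\hat\tau]+n\int_0^\infty(1-y)\,d\theta$. By~\eqref{eq:between}, we conclude that on $\cG$,
\[
R:=\tilde U-\cM[\hat\tau]-n\hat m\ \ge\ -2nh-n\int_0^\ell J\,d\theta .
\]

\emph{Upper bound.} As $s$ increases, each unplanted edge arrives at rate $1/n$. It is rejected if both its ends are already in $S_s$, and at most $(n^2-|S_s|^2)/2$ pairs are not of this kind. Hence $\E\tilde U\le n\E\hat m+1$, that is, $\E R\le1$.

Since $|R|=R+2\max(-R,0)$, the two bounds control $\E|R|$. Moreover, \eqref{eq:sandwich} gives
\[
|V(\hat\tau(\theta+h),\theta+h)-V(t(\theta+h),\theta+h)|\le2n\cE(\theta)
\]
on $\cG$. So~\eqref{eq:Ebound} and~\eqref{eq:isometry} yield $\E(\cM[\hat\tau]-\cM[t])^2\le\Pi\sqrt n$. Altogether,
\begin{equation}\label{eq:count}
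\E\,\big|U-\cM[t]-n\hat m\big|\le6nh+2n\,\E\Big[\mathbf 1_{\cG}\int_0^\ell J\,d\theta\Big]+\Pi n^{1/4}.
\end{equation}

\subsubsection*{Step 3: Linearization.}

Work on $\cG$, and let $s_0=t(\eta/2)\in[\eta/2,2]$. We first claim that $\hat\vt(s_0)\ge\eta/4$. Otherwise $\hat t(\eta/4)\ge s_0$. Using $2\Psi(s,\theta)-\Psi(s,2\theta)=\E(1-e^{-\theta|C_s|})^2$, we would get
\[
y(\eta/4)-\hat r(\eta/4)\ge\hat\Psi(s_0,\eta/4)-\tfrac12\Psi(s_0,\eta/2)\ge\tfrac12(1-e^{-\eta/4})^2-\Pi n^{-1/2}>\varepsilon,
\]
which contradicts~\eqref{eq:between}.

Fix $s\in[s_0,\ell]$, and put $g(x)=x-s\Psi(s,x)$ and $\hat x=h+\hat\vt(s)$. Both $\hat x$ and $\vt(s)$ lie in $[\eta/4,2\ell]$, and
\[
g(\vt(s))=0,\qquad g(\hat x)=h+sD(s,\hat x)=O(\Pi n^{-1/2}).
\]
By Lemma~\ref{lem:curve}(2), the derivative of $g(x)/x$ on this interval is at least $s\Psi^2/(2x^2)\ge1/\Pi$. Hence $|\hat x-\vt(s)|\le\Pi n^{-1/2}$. Lemma~\ref{lem:free}(2) now gives $D(s,\hat x)=\delta(\vt(s))+O(\Pi n^{-3/4})$. We also have $g'(\vt(s))=1-\lambda(s)\ge1/\Pi$, and $|g''|\le\Pi$ on the interval. Taylor's formula therefore yields
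\begin{equation}\label{eq:linear}
\hat\vt(s)-\vt(s)=\frac{s\,\delta(\vt(s))+\lambda(s)h}{1-\lambda(s)}+O(\Pi n^{-3/4}),\qquad s_0\le s\le\ell .
\end{equation}
In particular $\hat\vt(s_0)<\eta$.

The first consequence is a better bound on the jumps. The weights are distinct, and so are the marks. Hence at most two clusters cease to be free at a single point of the curve, and the jumps of $\delta(\vt(s))$ on $(s_0,\ell]$ are at most $\Pi/n$. The functions $\vt$ and $\lambda$ are continuous there. So~\eqref{eq:linear} gives $J(\theta)\le\Pi n^{-3/4}$ for $\theta\ge\eta$, and
\begin{equation}\label{eq:jumps}
\int_0^\ell J\,d\theta\le\eta\varepsilon+\Pi n^{-3/4}.
\end{equation}

The second consequence is an expansion of $m-\hat m=\int_0^\infty(\hat r-r)\,d\theta$. Let $\chi$ equal $0$ on $[0,\eta]$, equal $1$ on $[2\eta,\infty)$, and be linear in between. The integral of $(1-\chi)(\hat r-r)$ is controlled by~\eqref{eq:sandwich} and~\eqref{eq:Ebound}. For the rest, \eqref{eq:fubini} and~\eqref{eq:linear} give
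\begin{align*}
\int_0^\infty\chi\,(\hat r-r)\,d\theta&=\int_0^\infty s^{-2}\int_{\vt(s)}^{\hat\vt(s)}\chi(\theta)\,\theta\,d\theta\,ds\\
&=\int_{s_0}^\ell\chi(\vt(s))\,\alpha(s)\Big(\delta(\vt(s))+\frac{\lambda(s)h}s\Big)ds+O(\Pi n^{-3/4}).
\end{align*}
Here the range $s\le s_0$ contributes nothing, and the range $s>\ell$ is negligible. The term containing $h$ is $\lesssim h$. By~\eqref{eq:alpha} and Lemma~\ref{lem:free}(1), removing $\chi$ and integrating the main term over all $s$ changes it by $\lesssim\eta^{1/4}n^{-1/2}$ in $L^1$.

Note that $-n\delta(\vt(s))=V_s-\E V_s$. Combining the expansion with~\eqref{eq:count} and~\eqref{eq:jumps}, we obtain
\begin{equation}\label{eq:Z}
\E\,|U-nm-Z|\lesssim\eta^{1/4}\sqrt n,\qquad\text{where}\quad Z=\cM[t]+\int_0^\infty\alpha(s)\,(V_s-\E V_s)\,ds .
\end{equation}

\subsubsection*{Step 4: Normal Approximation.}

We first compute the variance of $Z$. The isometry gives $\E\cM[t]^2=n\int(1-r)\,d\theta=nm$.

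Fix $v$ and $s$ with $\theta=\vt(s)>0$, condition on the planted edges and weights, and let $A=C_s(v)$. The indicator that $v$ is free at $(s,\theta)$ is the final value of the martingale
\[
X_x=\mathbf 1\{\xi_u>x\text{ for all }u\in A\}\,e^{-(\theta-x)|A|},\qquad 0\le x\le\theta,
\]
and $dX_x=-X_{x-}\sum_{u\in A}dN_u(x)$. While $X_x>0$, every vertex of $A$ is free at $(t(x),x)$, because $t(x)\le s$. So the conditional covariance of $\cM[t]$ and $X_\theta$ is $-\theta|A|e^{-\theta|A|}$. Summing over $v$ and averaging gives
\begin{equation}\label{eq:cov}
\Cov(\cM[t],V_s)=-n\lambda(s)\rho(s).
\end{equation}
Thus $\Var Z=n\sigma^2$.

Let $K(s,\theta)$ be the number of clusters that are free at $(s,\theta)$.

\begin{lemma}[Normal approximation]\label{lem:clt}
Let $W=\int(f-\E f)\,\pi(df)$, where $\pi$ is a deterministic signed measure of total variation at most $\Pi$ on the variables $V(s,\theta)$ and $K(s,\theta)$ with $\theta\ge\eta$. Then $\cW(W,\cN(0,\Var W))\le\Pi n^{1/3}$.
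\end{lemma}

To apply the lemma we replace $t$ by a step function. Put $t_i=t(i\eta)$ and
\[
\cM^\circ=\sum_{i=1}^{\lceil\ell/\eta\rceil}\Big(K(t_i,i\eta)-K(t_i,(i+1)\eta)-\int_{i\eta}^{(i+1)\eta}V(t_i,\theta)\,d\theta\Big).
\]
This is the stochastic integral of Step 2 with $\tau=t_i$ on $(i\eta,(i+1)\eta]$, taken over these intervals only. On the $i$th interval, $\E V(t_i,\theta)-\E V(t(\theta),\theta)\le n(r(\theta)-r(\theta-\eta))$. The isometry therefore gives $\E(\cM[t]-\cM^\circ)^2\le3n\eta$. Set
\[
W=\cM^\circ+\int_{\{\eta\le\vt(s)\le\ell\}}\alpha(s)(V_s-\E V_s)\,ds .
\]
By~\eqref{eq:alpha} and Lemma~\ref{lem:free}(1), $\|Z-W\|_2\lesssim\eta^{1/4}\sqrt n$. The standard deviations of $Z$ and $W$ differ by at most this amount. Lemma~\ref{lem:clt} applies to $W$, and with~\eqref{eq:Z} it proves~\eqref{eq:goal} with $c=\beta/5$. Bounded $n$ is covered by enlarging $C$, since $\|Z\|_2\le\sqrt n+2n$ for all $n$.

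It remains to bound $\sigma$ in case (D). Resampling one weight changes $U$ by at most $1$, and only if that edge is in the MST before or after. The Efron--Stein inequality gives $\Var U\le n$, and then~\eqref{eq:goal} gives $\sigma^2\le C$. This proves Theorem~\ref{thm:main}.\qed

\section{Conclusions and Open Problems}

We have shown that the overlap of the MST with any sufficiently sparse planted graph is approximately Gaussian, with mean and variance determined by percolation on that graph. Several questions remain. Our exponent $c$ is small, and we do not know the best rate in~\eqref{eq:main}. Proposition~\ref{prop:trees} identifies the extreme error rates over trees only at low noise. Large deviations of the overlap are not accessible by our argument, whose errors are controlled only in expectation. Finally, all our results concern the MST. It would be interesting to know how much better an estimator can do when the shape of the planted tree is unknown and chosen by an adversary.

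\appendix

\section{Properties of the Fixed-Point Equation}\label{app:fixed}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
(1) The function $s\Psi(s,\theta)/\theta$ is continuous, strictly increasing in $s$ from $0$ to $\infty$, and strictly decreasing in $\theta$. This gives the claims about $t$ and $\vt$. The others follow from $r(\theta)=\Psi(t(\theta),\theta)$ and $\Psi\ge1-e^{-\theta}$.

(2) Comparing derivatives shows that $1-e^{-x}-xe^{-x}\ge\frac12(1-e^{-x})^2$ for $x\ge0$. Take $x=\theta|C_s|$ and apply Jensen's inequality. At $\theta=\vt(s)$ we have $\Psi-\theta\partial_\theta\Psi=(1-\lambda)\rho$.

(3) For $s'>s$ we have $\vt(s')\ge s'\Psi(s,\vt(s'))$, with equality at $s'=s$. So wherever $\vt$ is positive and differentiable, $\frac{d\vt}{ds}\ge\rho+\lambda\frac{d\vt}{ds}$, that is, $\frac{d\vt}{ds}\ge\alpha$. As $\vt$ is continuous and nondecreasing, this gives~\eqref{eq:alpha}. For~\eqref{eq:fubini}, write $1-r(\theta)=\int_\theta^{t(\theta)}\theta s^{-2}\,ds$, and note that $\theta<s<t(\theta)$ is equivalent to $\vt(s)<\theta<s$.
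\end{proof}

For use with dominated convergence we record that, for any $F$,
\begin{equation}\label{eq:dom}
\alpha\le2,\qquad 1-\rho\le e^{-\vt},\qquad \lambda\rho\le e^{-\vt/2},\qquad \vt(s)\ge s/2\ \text{ for }s\ge2 .
\end{equation}

\paragraph{Atoms.} For general $F$, fix $n$, add an independent $\mathrm{Unif}[0,\zeta]$ variable to each planted weight, and let $\zeta\to0$. The order between planted and unplanted weights is eventually unchanged, so $U$ converges almost surely. The perturbed distribution functions converge to $F$ almost everywhere. For fixed $s,s'$, the quantities $\rho$, $\lambda$ and $\Gamma$ are continuous in the percolation parameters. The same is true of $\alpha$ unless $s\E|C_s|=1$, which holds for at most one $s$. By~\eqref{eq:dom} and $\Gamma(s,s)\le ne^{-\vt(s)}$, both $m$ and $\sigma^2$ converge. Hence~\eqref{eq:goal} and the bound on $\sigma^2$ pass to the limit.

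\begin{proof}[Proof of Corollary~\ref{cor:local}]
The probability that the root cluster has size $k$ is a polynomial in the percolation parameter determined by the ball of radius $k$. So for almost every $s$, $\Psi_n(s,\theta)\to\Psi(s,\theta)$ for all $\theta>0$. Since $\Psi(s,sx)/x$ is strictly decreasing in $x$, we get $\rho_n(s)\to\rho(s)$, and~\eqref{eq:dom} gives $m_n\to m$. By Theorem~\ref{thm:main}, $\E|\ov(M_n,H_n)-1+m_n|\le Cn^{-1/2}+d/n\to0$.
\end{proof}

\paragraph{Trees.} Let $H$ be a spanning tree, possibly random, and put $p=F(s)$. The expected number of $s$-clusters is $n(1-p)+p$. A cluster of size $w$ contributes $we^{-\theta w}$ to $n(1-\Psi)$, and $1-\theta w\le we^{-\theta w}\le1/(e\theta)$. Hence
\begin{equation}\label{eq:tree}
1-p-\theta\le1-\Psi(s,\theta)\le\frac{1-p+1/n}{e\theta}.
\end{equation}
For fixed continuous $F$ with $F(0)=0$, let $s_*>0$ solve $1-F(s_*)=s_*/2$. For large $n$, the upper bound gives $\Psi(s_*,s_*/2)>\frac12$. Thus, uniformly over trees,
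\begin{equation}\label{eq:sstar}
\rho(s)\ge\tfrac12\ \text{ for }s\ge s_*,\qquad 1-F(s)\ge s_*/2\ \text{ for }s\le s_* .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
(1) The following argument also covers case (U). Regard $\Psi$ as a smooth function of $(p,\theta)$. Where $\rho>0$, the chain rule for continuous functions of bounded variation gives $(1-\lambda)\,d\rho=\partial_p\Psi\,dF+(\lambda\rho/s)\,ds$. Integration by parts gives $m=\int(1-r)\,d\theta=\int\vt\,d\rho$. By~\eqref{eq:cov}, the Cauchy--Schwarz inequality and $\Var\cM[t]\le n$,
\[
\sigma\ge\frac{\Cov(Z,\cM[t])}n=m-\int\alpha\lambda\rho\,ds=\int_{\{\rho>0\}}\frac{\vt\,\partial_p\Psi}{1-\lambda}\,dF\ge\int\vt\,\partial_p\Psi\,dF .
\]
At least half the vertices of a tree have degree $1$ or $2$. For such a vertex $v$, an edge $vu$ is pivotal for $v$ being free if $\xi_u\le\theta<\xi_v$ and any other edge at $v$ is closed. Russo's formula gives $\partial_p\Psi\ge\frac12(1-p)e^{-\theta}(1-e^{-\theta})$. Choose $s_{**}$ with $1-F(s_{**})=s_*/4$. On $[s_*,s_{**}]$ we have $s_*/2\le\vt\le s_{**}$, and this interval has $dF$-mass $s_*/4$. So the last integral is bounded below by a positive constant that depends only on $P$.

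(2) The lower bound in~\eqref{eq:tree} gives $\rho\le F(s)+s$. Substituting $s=\mu x$, we find that every tree has
\[
m\ge\frac\mu2\int_0^\infty\big(1-(1-e^{-x}+\mu x)^2\big)_+dx=\big(\tfrac34-o(1)\big)\mu .
\]
For the star, $\Psi_n\to1-(1-p)e^{-\theta}\ge p$ for $\theta>0$. So $\liminf_n\rho_n\ge F$, and $\limsup_nm\le\frac34\mu$.

For the maximum, \eqref{eq:dom}, \eqref{eq:tree} and~\eqref{eq:sstar} give
\[
\limsup_n\max_Hm\le\frac{s_*}2+\int_{s_*}^\infty\frac{e^{-s/\mu}}s\,ds\le\frac{s_*+\mu}2,
\]
and $s_*\sim\mu\log(1/\mu)$. For the path, $\E|C_s|\le2e^{s/\mu}$, so $\rho(s)=0$ as long as $2s\le e^{-s/\mu}$. This interval also has length $\sim\mu\log(1/\mu)$.
\end{proof}

\section{Estimates for Free Vertices}\label{app:free}

Call each planted edge together with its weight, and each mark, a \emph{coordinate}. There are at most $n^2$ coordinates, and they are independent. Fix $(s,\theta)$ and add a ghost vertex $\partial$. The \emph{open graph} consists of the planted edges of weight at most $s$ and the edges $v\partial$ with $\xi_v\le\theta$. Each coordinate contributes at most one open edge. The free clusters are the components of the open graph that avoid $\partial$.

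By conditioning on the planted edges and taking a union bound, we see that w.o.p.
\begin{equation}\label{eq:small}
\text{after deleting any two or fewer coordinates, all free clusters have size at most }\kappa:=\frac\ell\theta+2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:free}(1)]
Let $B_j\ge0$ be the increase of $V$ when the edge of coordinate $j$ is deleted, and let $p_j$ be the probability that this edge is open. By~\eqref{eq:small}, $B_j\le\kappa$ w.o.p. In case (D), the Efron--Stein inequality gives
\begin{equation}\label{eq:ES}
\Var V\le\sum_j(1-p_j)\,\E B_j^2\le1+\kappa\sum_j(1-p_j)\,\E B_j .
\end{equation}

We bound the last sum by an exploration argument, as in~\cite{AKN,OS}. Let $\omega_j$ indicate that edge $j$ is open, and let $\mathcal A_v$ be the event that $v$ is connected to $\partial$. Since $B_j$ counts the vertices $v$ for which $j$ is open and pivotal for $\mathcal A_v$, the sum equals $\sum_v\sum_j\Cov(\mathbf 1_{\mathcal A_v},\omega_j)$.

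Explore the cluster of $v$, querying only edges to unvisited vertices. On reaching a vertex, first query its edge to $\partial$, and stop if that edge is open. This procedure determines $\mathcal A_v$. The number of open edges it finds is at most the number of vertices it visits, whose mean is at most $1/(1-e^{-\theta})\le1+1/\theta$. Unqueried edges contribute nothing to the covariance, so
\[
\sum_j\Cov(\mathbf 1_{\mathcal A_v},\omega_j)=\E\Big[\mathbf 1_{\mathcal A_v}\sum_{j\text{ queried}}(\omega_j-p_j)\Big]\le\Big(\E\sum_{j\text{ queried}}p_j\Big)^{1/2}\le\sqrt{1+1/\theta}.
\]
Hence $\Var V\lesssim n\theta^{-3/2}$ for $\theta\le2\ell$, as claimed.

In case (U), inequality~\eqref{eq:ES} holds without the factor $1-p_j$ for the planted coordinates. Running the exploration conditionally on $H$ gives the same bound with an extra factor $1/(1-F(s))$. For $s=t(\theta)$ and $\theta\le s_*/2$, this factor is bounded, by~\eqref{eq:sstar}. For $\theta>s_*/2$, note that $B_j\ne0$ only for the at most $n$ bridges of the open graph. So $\Var V\le n\kappa^2+1\lesssim n$, which is enough.
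\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}(2)]
At most $2n$ sets occur as $s$-clusters as $s$ varies. W.o.p., each of them that is larger than $4\ell/\eta$ contains a mark below $\eta/4$. This proves the first claim.

Fix $s$ and $\theta<\theta'$, and put $\zeta=\theta'-\theta$. Given the clusters, $V(s,\theta)-V(s,\theta')$ is a sum of independent terms, one for each cluster. Clusters larger than $4\ell/\eta$ contribute zero w.o.p., and contribute negligibly to the mean. The other terms are bounded by $\Pi$ and have total variance at most $\Pi n\zeta$. By Bernstein's inequality, the sum is w.o.p.\ within $\Pi(\sqrt{n\zeta}+1)$ of its conditional mean
\[
X=\sum_{\text{clusters }A}\psi(|A|),\qquad \psi(w)=w(e^{-\theta w}-e^{-\theta'w})\in[0,\Pi\zeta].
\]

Adding one edge changes $X$ by at most $\Pi\zeta$. Reveal the planted coordinates in order. Let $q_j$ be the conditional probability that the $j$th edge is open and joins two different components of the earlier open planted edges. If it does not, it has no effect on $X$. So the Doob martingale of $X$ has increments at most $\Pi\zeta$ and conditional variances at most $\Pi\zeta^2q_j$. There are fewer than $n$ joins, and $\exp\big((1-e^{-1})\sum q_j-\#\text{joins}\big)$ is a supermartingale. Hence $\sum_jq_j\le2n$ w.o.p. The martingale form of Bernstein's inequality~\cite{Freedman} gives $|X-\E X|\le\Pi\zeta\sqrt n\le\Pi\sqrt{n\zeta}$ w.o.p.

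This proves the increment bound for fixed parameters, and hence simultaneously on a grid of mesh $n^{-3}$ in $(F(s),\theta)$. W.o.p., each grid interval contains at most $\ell$ planted weights or marks, and each of these changes $V$ by at most the size of a free cluster. Also, $\Psi$ is $n^2$-Lipschitz in each of $F(s)$ and $\theta$. So $D$ varies by at most $\Pi/n$ on each cell, and the increment bound holds everywhere. The bound on $|D|$ follows by taking $\theta'=2\ell$, where w.o.p.\ no vertex is free.
\end{proof}

\section{Proof of Lemma~\ref{lem:clt}}

Let $Y=(Y_1,\dots,Y_k)$ be the coordinates and $Y'$ an independent copy. For $A\subseteq[k]$, let $Y^A$ take its coordinates in $A$ from $Y'$ and the others from $Y$. For $j\notin A$, put $\Delta_jf(Y^A)=f(Y^A)-f(Y^{A\cup\{j\}})$. Chatterjee's theorem~\cite[Theorem~2.2]{Chatterjee} implies that if $W=W(Y)$ has mean zero and variance $\varsigma^2>0$, then
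\[
\cW(W,\cN(0,\varsigma^2))\le\frac{\sqrt{\Var T}}{\varsigma}+\frac1{2\varsigma^2}\sum_j\E|\Delta_jW(Y)|^3,
\]
where
\[
T=\frac12\sum_{A\subsetneq[k]}\frac{\sum_{j\notin A}\Delta_jW(Y)\,\Delta_jW(Y^A)}{\binom k{|A|}(k-|A|)} .
\]
The coefficients in $T$ sum to $O(\log n)$. We show that for all $A$, and all $f,f_1,f_2$ among the variables in the lemma,
\begin{equation}\label{eq:two}
\sum_j\E|\Delta_jf(Y)|^3\le\Pi n,\qquad \Var\sum_{j\notin A}\Delta_jf_1(Y)\,\Delta_jf_2(Y^A)\le\Pi n .
\end{equation}
By Minkowski's inequality, the distance is then at most $\Pi(\sqrt n/\varsigma+n/\varsigma^2)$. It is also at most $2\varsigma$. Using the first bound when $\varsigma\ge n^{1/3}$ and the second otherwise proves the lemma.

Use the open graph at the parameters of $f$, for which $\kappa\le\Pi$. By~\eqref{eq:small}, $|\Delta_jf|\le\Pi$ w.o.p. Moreover, $\Delta_jf(Y)\neq0$ only if edge $j$ is an open bridge before or after resampling. So $\sum_j\Prob(\Delta_jf(Y)\ne0)\le2n$, which gives the first bound in~\eqref{eq:two}.

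For the second bound, let $L_i$ be the number of $j\ne i$ with $\Delta_jf(Y)\ne\Delta_jf(Y^{\{i\}})$. Apply the Efron--Stein inequality to the pairs $(Y_i,Y_i')$. Resampling the $i$th pair resamples the $i$th coordinate of both $Y$ and $Y^A$. Each summand is at most $\Pi$ in absolute value w.o.p., and the summand $j=i$ is handled by the previous paragraph. The number of other summands whose first factor changes is stochastically at most $L_i$ for $f_1$, and likewise for the second factor and $f_2$. It therefore suffices to prove that
\begin{equation}\label{eq:L}
L_i\le\Pi\ \text{ w.o.p.},\qquad \sum_i\E L_i\le\Pi n .
\end{equation}

Let $G_i$ and $G_{ij}$ be the open graph with the indicated coordinates deleted. Say that an edge \emph{leaves} a set if it has exactly one end there. Two edges added to $G_{ij}$ have additive effects on $V$ and on $K$ unless both leave the same free cluster. So $j$ is counted by $L_i$ only if a version of edge $i$ and a version of edge $j$, original or resampled, are open and leave a common free cluster $O$ of $G_{ij}$. This cluster contains one of the at most four endpoints $u$ of the versions of edge $i$. Fix $u$ and distinguish two cases.

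\emph{The original edge $j$ is open and leaves $O$.} Then it is a bridge of $G_i$. If $u$ is free in $G_i$, its cluster has at most $\kappa$ bridges. Otherwise each such edge separates $u$ from $\partial$, and the corresponding sets $O$ are strictly nested and have size at most $\kappa$. Either way, under~\eqref{eq:small} there are at most $\kappa$ such $j$.

\emph{Only the resampled edge $j$ is open and leaves $O$.} Then $O$ is the cluster of $u$ in $G_i$. Given $Y$ and $Y_i'$, the number of such $j$ is at most a sum of independent indicators with mean
\[
\nu(O)=\sum_{j\ne i}\Prob(\text{edge $j$ is open and leaves }O),
\]
where $O$ is treated as a fixed set. A fixed set $O$ is a component of $G_i$ with probability at most $e^{-\nu(O)}$. There are at most $n^{\kappa+1}$ sets of size at most $\kappa$. So w.o.p.\ every free cluster of $G_i$ has $\nu(O)\le(\kappa+1)\log n+\ell$. By Chernoff's bound there are at most $\Pi$ such $j$ w.o.p. This proves the first part of~\eqref{eq:L}.

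By symmetry between the versions, $\sum_i\E L_i$ is at most four times the expected number of pairs $(i,j)$ whose original edges are open and leave a common free cluster of $G_{ij}$. By the first case, w.o.p.\ each $i$ has at most $2\kappa$ such partners $j$. The two edges of such a pair form a cut of the open graph. Take a maximal spanning forest of that graph, and then a maximal spanning forest of the remaining edges. Every cut with two edges is contained in the union of these forests. So at most $2n$ indices $i$ have a partner, and~\eqref{eq:L} follows.\qed

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

A subscript $n$ marks quantities of the finite model. Section~\ref{sec:proof} proves~\eqref{eq:main} for both models, and the proof of Proposition~\ref{prop:trees}(1) bounds $\sigma_n$ from below. It remains to show that $m_n-m=o(n^{-1/2})$ and $\sigma_n\to\sigma$.

\paragraph{Cluster sizes.} For the path, the limiting law of $|C_s|$ is $\pi_p(a)=a(1-p)^2p^{a-1}$.

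For the uniform tree we use the weighted Cayley formula: the sum of $\prod_{ij\in T}w_iw_j$ over all trees $T$ on $k$ vertices is $(\prod w_i)(\sum w_i)^{k-2}$. Contract a candidate cluster of size $a<n$ to one vertex of weight $a(1-p)$, and give the other vertices weight $1$. This yields
\begin{equation}\label{eq:cluster}
\Prob(|C_s|=a)=(1-p)\binom{n-1}{a-1}\Big(\frac{ap}n\Big)^{a-1}\Big(1-\frac{ap}n\Big)^{n-a-1}.
\end{equation}
For $a\le\sqrt n$ this equals $\pi_p(a)(1+O(a^2/n))$, where $\pi_p(a)=(1-p)e^{-ap}(ap)^{a-1}/(a-1)!$ is the size-biased Borel law.

The generating functions of the two laws $\pi_p$ are the expressions for $1-\Psi$ in the theorem. In both models $|\Prob(|C_s|=a)-\pi_p(a)|\le Ca^2/n$ for all $a$ and $p$. For $s\le s_*$, the parameter $p$ is bounded away from $1$, and the finite and limiting laws have uniformly exponential tails. For the tree this follows from Chernoff's bound, because $\Prob(|C_s|=a)\le\Prob(\mathrm{Bin}(n-1,ap/n)=a-1)$.

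\paragraph{The centering.} Parts (1) and (2) of Lemma~\ref{lem:curve} and identity~\eqref{eq:fubini} also hold for the limiting $\Psi$, with the same proofs. By monotonicity, $r(\theta)$ lies between $r_n(\theta)$ and $\Psi(t_n(\theta),\theta)$, whichever of $t(\theta)$ and $t_n(\theta)$ is larger. Hence
\[
|m_n-m|\le\int_0^\infty\big|\Psi_n(t_n(\theta),\theta)-\Psi(t_n(\theta),\theta)\big|\,d\theta .
\]
For $\theta\le s_*/2$ we have $t_n(\theta)\le s_*$, and the exponential tails make the integrand $O((\log n)^3/n)$. For larger $\theta$ it is $O(e^{-\theta}/n)$. So $m_n-m=O((\log n)^3/n)$.

\paragraph{The variance.} As in Corollary~\ref{cor:local}, $\rho_n\to\rho$. Where $\rho>0$, it follows that $\lambda_n\to\lambda$ and $\alpha_n\to\alpha$. Where $s\E|C_s|<1$ in the limit, the exponential tails give $\alpha_n(s)=0$ for large $n$. This covers all but at most one $s$.

The Efron--Stein bound of Appendix~\ref{app:free}, with the marks averaged out, gives
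\[
\Var V(s,\theta)\le3n\min\Big(\E|C_s|^2,\ \max_{w\ge1}w^2e^{-\theta w}\Big).
\]
Using the first term for $s\le s_*$ and the second for $s>s_*$, we get $\Gamma_n(s,s)\le Ce^{-s/4}$. By~\eqref{eq:dom} and dominated convergence, it now suffices to find the limit of $\Gamma_n(s,s')$ for $s\le s'$ with $\rho(s)>0$. If $p'=1$, then $V_{s'}=0$ except with exponentially small probability, and the limit is $0$. Assume that $p'<1$.

For independent uniform vertices $v_1,v_2$, the cluster $C_s(v_1)$ is either contained in $C_{s'}(v_2)$ or disjoint from it. In the first case, $v_1$ is free at $(s,\vt_n(s))$ whenever $v_2$ is free at $(s',\vt_n(s'))$. This case contributes $\E[|C_{s'}|e^{-\vt_n(s')|C_{s'}|}]\to\gamma'$ to $\E[V_sV_{s'}]/n$.

For the second case, we claim that for $a+b\le n^{1/4}$ the probability that the two clusters are disjoint with sizes $a$ and $b$ is
\begin{equation}\label{eq:pair}
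\Prob(|C_s|=a)\,\Prob(|C_{s'}|=b)+\frac{\pi_p(a)\pi_{p'}(b)\,c(a,b)}n+O\Big(\frac{(a+b)^4}{n^2}\Big),
\end{equation}
where
\[
c(a,b)=\frac{1+p}{1-p}-a-b\ \ \text{(path)},\qquad c(a,b)=-ab(1-p)(1-p')-b\,\frac{p'-p}{1-p}\ \ \text{(tree)}.
\]
On the path, the events that two given intervals are clusters are independent unless the intervals overlap or are adjacent. The $a+b-1$ overlapping relative positions are excluded. In each of the two adjacent positions, the shared closed edge multiplies the probability by $1/(1-p)$. Positions at the ends of the path go into the error term.

For the tree, put $x=a(1-p)$, $x'=b(1-p')$ and $w=n-ap-bp'$. Contract two disjoint sets of sizes $a$ and $b$ to vertices of weights $x$ and $x'$. The edge between them must be closed at $s'$, so its weight is $xx'/(1-p)$ in place of $xx'$. We apply Cayley's formula once as it stands, and once with this edge contracted to account for its excess weight. The two sets are then an $s$-cluster and an $s'$-cluster with probability
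\[
n^{2-n}\,a^{a-2}p^{a-1}\,b^{b-2}(p')^{b-1}\,xx'\,w^{n-a-b}\Big(1+\frac{p(x+x')}{(1-p)w}\Big).
\]
Sum over the sets containing $v_1$ and $v_2$, compare with the product of the probabilities~\eqref{eq:cluster}, and expand in $1/n$. The relative correction of order $1/n$ has coefficient
\[
-ab+\big(ab(p+p'-pp')-ap-bp'\big)+\frac{p(x+x')}{1-p}=c(a,b).
\]
This proves~\eqref{eq:pair}.

Disjoint clusters are both free with probability $e^{-a\vt_n(s)-b\vt_n(s')}$, so the terms with $a+b>n^{1/4}$ are negligible. Therefore
\[
\Gamma_n(s,s')\to\gamma'+\sum_{a,b}\pi_p(a)\pi_{p'}(b)\,e^{-a\vt(s)-b\vt(s')}\,c(a,b).
\]
Since $\sum_a\pi_p(a)e^{-a\vt(s)}=1-\rho$ and $\sum_aa\pi_p(a)e^{-a\vt(s)}=\gamma$, this is the stated $\Gamma$.\qed

\paragraph{Comparison with~\cite{MMX25}.} Let $\Phi(p,\theta)=\sum_a\pi_p(a)e^{-\theta a}/a$, so that $\partial_\theta\Phi=\Psi-1$. The function $\Phi(F(s),\vt(s))-\frac s2(1-\rho(s))^2$ goes from $1$ to $0$, and its differential is $\partial_p\Phi\,dF-\frac12(1-\rho^2)\,ds$. Hence $1-m=-\int\partial_p\Phi\,dF$.

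For the tree, $\Phi=(1-p)u$, and along the curve $-\partial_p\Phi=1-\rho(1-u)$. This is the integrand of~\cite{MMX25} with $p_U=1-\rho$ and $p_B=u$. For the path, $\Phi=(1-p)^2z/(1-pz)$, and $-\partial_p\Phi=1-(1-p_\pm)^2$ with $p_\pm=(1-p)z/(1-pz)$, which is again their integrand.

\end{document}
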